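# Exceptional Composite Dark Matter Beyond the LZ Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

We study composite Higgs models on the seven-sphere in which the compositeness scale $f$ fixes the mass and couplings of the dark matter particle. We first prove that $SO(7)/G_2$ admits no exact dark parity: imposing one enlarges the coset to $SO(8)/SO(7)$. For the enlarged coset, with the same neutral and charged singlets, we classify the parity-preserving embeddings of the top doublet in the $\mathbf{35}$ and minimize the leading-order potential globally. The scalar masses obey $m_\eta^2+2m_\kappa^2<m_h^2f^2/v^2$. One embedding assigns essentially all of this sum to the dark matter, tripling its squared mass with respect to the original exceptional model. It gives the whole relic abundance for $m_\eta\simeq2.1$–$3.9$ TeV and $f\simeq5.6$–$7.6$ TeV. The predicted nucleon cross section, $1\times10^{-47}\,\mathrm{cm}^2$, is 6–12 times below the LZ limit, whereas the original singlet is about 7 times above it. A complex version, whose stability requires no discrete symmetry, is also allowed.

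## 1 Introduction

In Composite Higgs Models (CHMs) the Higgs is light because it is a pseudo Nambu-Goldstone boson (pNGB) of a strong sector with scale $f$ [1]. Non-minimal cosets contain further pNGBs, and a stable one can be the dark matter (DM) [2,3]. These models are most predictive when the top doublet $q_L$ mixes with an operator in the symmetric representation and $t_R$ is a singlet. The leading potential then has two coefficients, both fixed by the Higgs mass and the electroweak (EW) scale $v$.

Ballesteros, Carmona and Chala [4] realized this idea in $SO(7)/G_2$. They obtained $m_\eta^2\simeq\frac23\lambda f^2$, with $\lambda$ the Higgs quartic coupling. Their triplet could supply at most 36–80% of the DM, and their singlet all of it for $m_\eta\simeq0.9$ TeV. The same mass relation holds in $SO(6)/SO(5)$ [5]. Ramos [6] showed that a second, lighter singlet in $SO(7)/SO(6)$ raises $m_\eta^2$ up to $\lambda f^2$ and opens a new annihilation channel, so that the thermal mass reaches 1.5 TeV. That work is the closest to ours, and we use both of its effects.

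Current data leave little room for these models. As we will see, the LZ limit [7] excludes the singlet of Reference [4] and disfavours even the best case of Ramos's predictive regime. The elementary scalar triplet has also been reported to be excluded [8]. Direct detection can be evaded if the top sector respects the DM shift symmetry [9], or if the potential has more independent couplings [6,10]. In those cases, however, $f$ no longer determines the DM mass.

In this paper we construct a model that keeps the predictivity and the particle content of the singlet case of Reference [4], accounts for all the DM, and satisfies the LZ bound. To our knowledge it is the first of this class to do so. Its mass relation is
$$m_\eta^2\simeq2\lambda f^2 ,\tag{1.1}$$
and we show that no embedding of $q_L$ in the same representation gives a larger value. We also correct the symmetry on which Reference [4] is based. As in that work, the potential is computed at leading order in the symmetry-breaking couplings and a standard thermal history is assumed. All our numbers follow from the closed formulas below.

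Section 2 identifies the symmetry required by DM stability and derives the vacuum and the spectrum. Section 3 discusses colliders. Section 4 contains the relic density and the direct and indirect signals. Section 5 treats complex DM, and Section 6 concludes. Appendix A evaluates the invariants, and Appendix B compares our formulas with earlier ones.

## 2 Consistency of the $\mathbb Z_2$ symmetry

The vacuum manifold of Reference [4] is the unit sphere $S^7\subset\mathbb R^8$. The group $Spin(7)$ acts on it through the real spinor representation, with stabilizer $G_2$. Since $G_2$ acts irreducibly on the tangent space, the only invariant metric is the round one:
$$\mathcal L_\sigma=\tfrac12f^2\,D_\mu n\cdot D^\mu n ,\qquad n\cdot n=1 .\tag{2.1}$$
This is also the Lagrangian of $SO(8)/SO(7)$, a coincidence familiar from twin Higgs models [11]. Its accidental $O(8)$ invariance explains why Reference [4] found the two-derivative terms to be even in the DM field $\eta$. An exact symmetry must in addition act as an automorphism of the symmetry algebra (see e.g. [12]). This has the following consequence.

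*Let $P$ be an exact internal symmetry of the strong sector that fixes the EW-symmetric vacuum, commutes with the EW group and acts non-trivially on $\eta$. Then the symmetry algebra contains $\mathfrak{so}(8)$. This holds in both the triplet and the singlet case.*

Since $P$ preserves Equation 2.1, it acts as an element of $O(8)$. The proof then has three steps.

First, $P\notin Spin(7)$. Otherwise it would lie in $G_2$, because it fixes the vacuum. The EW group acts through a rank-two subgroup of $G_2$, which contains a maximal torus. In a connected compact group a maximal torus is its own centralizer, so $P$ would belong to it. But the torus acts trivially on $\eta$, which has $T_3=Y=0$.

Second, $P$ does not normalize $Spin(7)$. All automorphisms of $Spin(7)$ are inner, so a normalizing element equals an element of $Spin(7)$ times a matrix that commutes with $Spin(7)$. The spinor is absolutely irreducible, so this matrix is $\pm1$. Since $-1\in Spin(7)$, we would contradict the first step.

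Third, $P\,\mathfrak{spin}(7)P^{-1}$ therefore contains conserved generators outside $\mathfrak{spin}(7)$. Under $Spin(7)$ we have $\mathfrak{so}(8)=\mathbf{21}\oplus\mathbf 7$, with the $\mathbf 7$ irreducible. Any subalgebra that strictly contains $\mathfrak{spin}(7)$ is thus all of $\mathfrak{so}(8)$, which completes the proof.

The obstruction has observable effects. Let $\omega_{abc}$ be the $G_2$-invariant three-form, $d^a_\mu$ the broken part of the Maurer-Cartan form, and $\mathcal Q^b$ the $\mathbf 7$ in the dressed $q_L$ spurion. Then $Spin(7)$ allows the operator
$$iC\,\omega_{abc}\,d^a_\mu\,\bar{\mathcal Q}^b\gamma^\mu\mathcal Q^c .\tag{2.2}$$
Its natural coefficient is $C\sim\lambda_q^2/g_*^2$, where $\lambda_q$ is the $q_L$ mixing and $g_*$ the strong coupling. For $a$ in the triplet of $SU(2)\times SU(2)\subset G_2$, the matrices $\omega_{abc}$ act on the bidoublet as the generators of the corresponding $SU(2)$. Equation 2.2 hence contains $\partial_\mu\eta\,\bar t_L\gamma^\mu t_L/f$, which gives
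$$\Gamma(\eta\to t\bar t)\sim \frac{3C^2m_t^2m_\eta}{8\pi f^2}.$$
A cosmological lifetime would need $C\lesssim10^{-20}$.

We therefore take the strong sector to be invariant under $O(8)\times U(1)_X$, spontaneously broken to $O(7)\times U(1)_X$. No pNGB is added. The $\mathbf{35}$ of $Spin(7)$ becomes the traceless symmetric tensor of $O(8)$.

### 2.1 Gauge bosons

We adopt the singlet assignment of EW charges and write
$$n=(\phi,z,w,\eta),\qquad h^2+|z|^2+w^2+\eta^2=1,\qquad h^2\equiv\phi^\dagger\phi .\tag{2.3}$$
Here $\phi\sim\mathbf 2_{1/2}$ and $z\sim\mathbf 1_1$ are complex, while $w$ and $\eta$ are real and neutral. The parity is $P:\eta\to-\eta$. Around $w=1$, the canonical fields are $H=f\phi/\sqrt2$, $\kappa^+=fz/\sqrt2$ and $f\eta$. Eliminating $w$ from the kinetic term gives
$$\mathcal L_\sigma=\frac{f^2}{2}\left[|D\phi|^2+|Dz|^2+(\partial\eta)^2+\frac{\big[\partial(h^2+|z|^2+\eta^2)\big]^2}{4w^2}\right].\tag{2.4}$$
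For $\langle z\rangle=0$ we have $m_W=m_Z\cos\theta_W=gv/2$, with $\xi\equiv v^2/f^2=\langle h^2\rangle$.

Because $\mathbf{28}=\mathbf{21}\oplus\mathbf 7$ under $SO(7)$, gauge loops generate a single invariant at leading order:
$$\sum_Ag_A^2|T_An|^2=\tfrac14(3g^2+g'^2)h^2+g'^2|z|^2 .$$
We normalize it as
$$V_{\rm gauge}=\frac{\lambda f^4}{4}\,\epsilon\,(h^2+r|z|^2),\qquad r=\frac{4g'^2}{3g^2+g'^2}\simeq0.37 .\tag{2.5}$$
We assume $\epsilon\ge0$. This is the usual sign, and it is guaranteed in vector-like gauge theories [13]. In the notation of Reference [4], $\epsilon\simeq0.2\,\tilde c_1g_\rho^2\,(0.13/\lambda)$. That work neglects $\epsilon$ in the DM mass, whereas we keep it.

### 2.2 Fermions

We let $q_L$ mix with an operator in the $\mathbf{35}_{2/3}$ and take $t_R$ in the $\mathbf 1_{2/3}$. The other fermions get their masses from much weaker $P$-preserving mixings, whose effect on the potential we neglect.

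The spurion is a pair of traceless symmetric matrices $\Delta^\alpha$. Equivalently, it is a doublet of quadratic forms $\mathcal Y^\alpha=n^T\Delta^\alpha n$ with hypercharge $-1/2$, which also gives the top Yukawa coupling:
$$\mathcal L_{\rm yuk}=-\frac{yf}{\sqrt2}\,\bar q_L\,\mathcal Y\,t_R+\mathrm{h.c.}\tag{2.6}$$
The only quadratic forms with these quantum numbers are $w\tilde\phi$, $\eta\tilde\phi$ and $z^*\phi$, where $\tilde\phi=i\sigma^2\phi^*$. The first is needed for a top mass in a neutral, $P$-preserving vacuum. Parity then forbids the second. Hence the most general embedding is
$$\mathcal Y=w\,\tilde\phi+c\,z^*\phi ,\tag{2.7}$$
and a rotation of $z$ makes $c\ge0$.

Group theory singles out two values of $c$. Under the $SU(2)_L\times SU(2)_R$ of Reference [4], $\mathbf 8=(\mathbf 2,\mathbf 2)\oplus(\mathbf 1,\mathbf 3)\oplus(\mathbf 1,\mathbf 1)$. The $\mathbf{35}$ thus contains exactly two bidoublets, $(\mathbf 2,\mathbf 2)\otimes(\mathbf 1,\mathbf 1)$ and one in $(\mathbf 2,\mathbf 2)\otimes(\mathbf 1,\mathbf 3)$. Placing $q_L$ in the former gives $c=0$, the choice of Reference [4]. The latter is the matrix
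$$(\tilde\phi,\ \phi)\begin{pmatrix}w&z\\ z^*&-w\end{pmatrix},\tag{2.8}$$
whose first column is Equation 2.7 with $c=1$.

**Our model is $c=1$.** In it, the vacuum points along the neutral member of the $SU(2)_R$ triplet and the DM is the $SU(2)_R$ singlet. The custodial $SO(4)$ that acts on $\phi$ alone remains a subgroup of the unbroken $O(7)$. The value $c=1$ is a choice of embedding and is not enforced by an unbroken symmetry. We keep $c$ general to show that it needs no fine adjustment.

Since $\mathbf{35}=\mathbf 1\oplus\mathbf 7\oplus\mathbf{27}$ under $SO(7)$, there are two non-constant invariants at order $\lambda_q^2$. Appendix A gives them as
$$I_1=h^2S,\qquad I_2=4S+(1+2c^2)h^2,\qquad S=w^2+c^2|z|^2 .\tag{2.9}$$
We write $V_{\rm top}=-\frac14\lambda f^4\left(I_1+\frac14\delta\,I_2\right)$, where $\lambda$ and $\delta$ are the two unknowns. The constraint in Equation 2.3 gives
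$$S=1-h^2-u,\qquad u\equiv\eta^2+(1-c^2)|z|^2 .$$
Adding Equation 2.5 and dropping a constant, we obtain the potential to all orders in $1/f$:
$$V=\frac{\lambda f^4}{4}\Big[(h^2-\xi)^2+(\delta+h^2)\,u+\epsilon r|z|^2\Big].\tag{2.10}$$
The coefficient of $h^2$ relates $\delta$ to $\xi$:
$$(3-2c^2)\,\delta=4(1-\epsilon-2\xi).\tag{2.11}$$

The vacuum can now be read off. The Higgs mass requires $\lambda>0$. For $c\le1$ and $\epsilon<1-2\xi$, Equation 2.11 gives $\delta>0$, so each term in Equation 2.10 is non-negative on the whole sphere. Provided that $c<1$ or $\epsilon>0$, the three terms vanish together only at
$$h^2=\xi,\qquad\eta=0,\qquad z=0 .\tag{2.12}$$
*This is the global minimum. It is unique up to gauge transformations and $n\to-n$, and it preserves both $P$ and electric charge.* In particular, the negative DM quartic found in Reference [4] does not signal a deeper minimum of the leading-order potential.

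Expanding Equations 2.4 and 2.10 around this point, we find
$$m_h^2=2\lambda v^2(1-\xi),\qquad m_\eta^2=\frac{\lambda f^2}{2}(\delta+\xi),\qquad m_\kappa^2=(1-c^2)m_\eta^2+\frac{\epsilon r}{2}\lambda f^2 .\tag{2.13}$$
Equation 2.11 then gives a sum rule, valid for every $c$:
$$m_\eta^2+2m_\kappa^2=2\lambda f^2\left[1-\Big(1-\frac r2\Big)\epsilon-\frac{5+2c^2}{4}\,\xi\right]<\frac{m_h^2}{\xi}.\tag{2.14}$$
Up to $\mathcal O(\xi)$, the embedding only decides how a fixed total is shared among the three new scalars. For $c=\epsilon=0$ the shares are equal and $m_\eta^2\simeq\frac23\lambda f^2$. For $c=1$,
$$m_\eta^2=2\lambda f^2\Big(1-\epsilon-\frac74\xi\Big),\qquad m_\kappa^2=\frac{\epsilon r}{2}\lambda f^2 ,\tag{2.15}$$
and $\kappa^\pm$ gets its mass from hypercharge loops alone. Any stable neutral vacuum has $m_\kappa^2\ge0$, and hence $m_\eta^2<2\lambda f^2$. Our model saturates this bound as $\epsilon,\xi\to0$. In that limit, which is the one adopted in Reference [4], all DM observables depend on $f$ only.

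At tree level $\lambda$ equals $\lambda_H\equiv m_h^2/2v^2\simeq0.13$, up to $\mathcal O(\xi)$. However, the potential is generated at the resonance scale, and Standard Model running lowers the quartic to about $0.07$ at 10 TeV [14]. We quote results for both $\lambda=0.13$ and $\lambda=0.07$. The second value is the more demanding one for direct detection.

## 3 Collider signatures

The Higgs couplings to vector bosons and to the top quark are rescaled by $\sqrt{1-\xi}$ and $(1-2\xi)/\sqrt{1-\xi}$, respectively. For the values of $f$ found below, the deviations are less than 1%.

The charged scalar decays through Equation 2.6, which contains the vertex $\sqrt2\,c\,(m_t/f)\,\kappa^-\bar b_Lt_R$. Above threshold,
$$\Gamma(\kappa^+\to t\bar b)=\frac{3c^2m_t^2m_\kappa}{8\pi f^2}\Big(1-\frac{m_t^2}{m_\kappa^2}\Big)^2 .\tag{3.1}$$
For $c=1$ the decay is prompt, so the additional bottom spurion of Reference [4] is not needed to avoid a charged relic. The vertex is that of a charged Higgs boson with $\cot\beta=\sqrt\xi\sim0.04$. Its loop effects in flavour observables are accordingly suppressed by $\xi$.

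Equation 2.15 gives $m_\kappa\simeq0.30\,m_\eta\sqrt{\epsilon/(1-\epsilon)}$. At the thermal DM mass, this is beyond the reach of LEP for $\epsilon\gtrsim0.03$, and it equals 250–460 GeV for $\epsilon=0.2$. The characteristic signal is Drell-Yan production of an $SU(2)_L$ singlet pair decaying into $t\bar b\,\bar tb$. We know of no LHC bound on this small rate, although we have not recast existing searches.

## 4 Searches for dark matter

For $m_\eta\gg v$ we can use the equivalence theorem. In terms of canonical fields, Equations 2.4 and 2.10 couple $\eta$ to each real component $\pi$ of $H$ through
$$\mathcal L\supset\frac{1}{4f^2}\,\partial_\mu(\eta^2)\,\partial^\mu(\pi^2)-\frac\lambda4\eta^2\pi^2 .\tag{4.1}$$
The two real components of $\kappa$ have only the first coupling. The annihilation amplitude is therefore $s/f^2-\lambda$ in four channels and $s/f^2$ in two. At threshold, each pair of identical light scalars contributes $|\mathcal M|^2/(64\pi m_\eta^2)$ to $\sigma v_{\rm rel}$. Thus
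$$\sigma v_{\rm rel}=\frac{\lambda^2F}{64\pi m_\eta^2},\qquad F=4(x-1)^2+2x^2\beta_\kappa .\tag{4.2}$$
Here $\beta_\kappa=(1-m_\kappa^2/m_\eta^2)^{1/2}$, or zero if the channel is closed. Neglecting $\xi$,
$$x\equiv\frac{4m_\eta^2}{\lambda f^2}=\frac{8(1-\epsilon)}{3-2c^2}\le8 .\tag{4.3}$$
For $\epsilon\to0$, the original embedding has $F=100/9$. Ours has $F=324$, which is 29 times larger and is the maximum allowed by Equation 2.14.

The threshold approximation is accurate in our model. Away from threshold, $F(\hat s)=4(8\hat s-1)^2+128\hat s^2$ with $\hat s=s/4m_\eta^2$. The standard expansion of the thermal average [15] multiplies Equation 4.2 by
$$1+\frac32\Big[\frac{F'(1)}{F(1)}-2\Big]\frac{T}{m_\eta}=1+\frac{7}{27}\frac{T}{m_\eta},\tag{4.4}$$
which is a 1% effect at freeze-out. Channels with top quarks are suppressed by $3m_t^2/m_\eta^2$ or $3y_t^2/16\pi^2$. The $P$-even scalar $\kappa^\pm$ stays in equilibrium through its decays.

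The observed abundance requires $\langle\sigma v_{\rm rel}\rangle\simeq2.1\times10^{-26}\,\mathrm{cm^3/s}=1.8\times10^{-9}\,\mathrm{GeV}^{-2}$, to about 10% [16]. Equations 4.2 and 4.3 then fix
$$m_\eta\simeq1.66\,\lambda\sqrt F\ \mathrm{TeV},\qquad f\simeq3.32\sqrt{\lambda F/x}\ \mathrm{TeV}.\tag{4.5}$$
For $c=1$ and $\epsilon\to0$ we obtain $(m_\eta,f)=(3.9,\,7.6)$ TeV if $\lambda=0.13$, and $(2.1,\,5.6)$ TeV if $\lambda=0.07$.

### 4.1 Direct detection

In the coordinates of Equation 2.3, the derivative $h\eta\eta$ vertex is proportional to the squared momentum transfer, so it does not contribute to scattering on nuclei. We can then integrate out the Higgs by minimizing Equation 2.10 at fixed $\eta$. This gives $h^2=\xi-\eta^2/2$ and $w^2=1-\xi-\eta^2/2$. For quark masses proportional to $hw$, as in Equation 2.6,
$$\mathcal L_{\rm eff}=\frac{(f\eta)^2}{4v^2(1-\xi)}\sum_qm_q\bar qq .\tag{4.6}$$
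Other embeddings of the light quarks change this only at relative order $\xi$.

When running is included, the portal is set by $\lambda$ and the Higgs mass by $\lambda_H$, so Equation 4.6 acquires a factor $\lambda/\lambda_H$. The running of the portal itself lowers it by roughly 10%, which we conservatively ignore. With $f_N=0.30\pm0.03$ [17] and $m_N=0.939$ GeV,
$$\sigma_{\rm SI}=\frac{f_N^2m_N^4}{16\pi v^4m_\eta^2}\frac{\lambda^2}{\lambda_H^2}=1.48\times10^{-46}\,\mathrm{cm^2}\ \frac{\lambda^2}{\lambda_H^2}\Big(\frac{\rm TeV}{m_\eta}\Big)^2 .\tag{4.7}$$

For heavy DM, the LZ limit at 90% C.L. is well approximated by $\sigma_{\rm LZ}=3\times10^{-47}\,\mathrm{cm^2}\,(m_\eta/\mathrm{TeV})$ [7,18]. Inserting the thermal mass, we find
$$\sigma_{\rm SI}=\frac{3.17\times10^{-45}\,\mathrm{cm^2}}{F},\qquad\frac{\sigma_{\rm SI}}{\sigma_{\rm LZ}}=\frac{63.6}{\lambda\,F^{3/2}} .\tag{4.8}$$
The predicted cross section is independent of $\lambda$. Table 1 collects the results.

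| Model | $F$ | $m_\eta$ [TeV] | $f$ [TeV] | $\sigma_{\rm SI}$ [cm²] | $\sigma_{\rm SI}/\sigma_{\rm LZ}$ |
|---|---|---|---|---|---|
| Singlet of Reference [4] | – | 0.9 | 3 | $1.8\times10^{-46}$ | 7 |
| Best case of $SO(7)/SO(6)$ | 52 | 1.6 (0.84) | 4.3 (3.2) | $6.1\times10^{-47}$ | 1.3 (2.4) |
| **This work**, $\epsilon\to0$ | 324 | 3.9 (2.1) | 7.6 (5.6) | $9.8\times10^{-48}$ | **0.08 (0.16)** |
| This work, $\epsilon=0.2$ | 198 | 3.0 (1.6) | 6.7 (4.9) | $1.6\times10^{-47}$ | 0.18 (0.33) |
| Complex case, $\epsilon\to0$ | 162 | 2.75 (1.5) | 5.4 (4.0) | $2.0\times10^{-47}$ | 0.24 (0.44) |

**Table 1.** Predictions when the pNGB is all the DM, for $\lambda=0.13$ and, in parentheses, $\lambda=0.07$. The first row inserts the mass quoted in Reference [4] into Equation 4.7. The other rows follow from Equations 4.5 and 4.8; see also Section 5 and Appendix B.

The agreement with LZ extends over a wide region. Equation 4.8 requires $F>62$ for $\lambda=0.13$ and $F>94$ for $\lambda=0.07$. The sum rule gives $\beta_\kappa^2\ge\frac32-\frac4x$, so $x\ge4.8$ implies $F>95$. By Equation 4.3, the model is therefore allowed throughout
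$$\frac23\le c^2\le1,\qquad0\le\epsilon\le\frac{6c^2-4}{5}.\tag{4.9}$$
For $c=1$, the gauge contribution can be as large as $\epsilon=0.4$.

We can also bound $f$ from both sides, for any $c$ and $\epsilon$. The LZ condition implies $x>1$, and for $1<x\le8$ we have $F/x\le6x-8+4/x\le40.5$. On the other hand, $F\ge4(x-1)^2$ gives $F/x\ge2F/(2+\sqrt F)$. Equations 4.5 and 4.8 then show that, for $0.07\le\lambda\le0.13$, $\eta$ can be all the DM only if
$$3.5\ \mathrm{TeV}\lesssim f\lesssim7.6\ \mathrm{TeV}.\tag{4.10}$$

Two corrections depend on the strong dynamics and are not computed here. These are higher spurion insertions, of relative order $\lambda_q^2/g_*^2$, and resonance exchange in the annihilation, of relative order $s/(g_*f)^2=8\lambda/g_*^2$. Our expansion thus requires $g_*^2$ well above one. There is room for sizable effects: for $c=1$ and $\epsilon\to0$, the LZ bound still holds if the annihilation rate is divided by three, or if the portal is doubled.

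Finally, $F\le324$ implies $\sigma_{\rm SI}\gtrsim10^{-47}\,\mathrm{cm^2}$ for every embedding. The projected XLZD sensitivity is about $7\times10^{-48}\,\mathrm{cm^2}$ at 5 TeV, as quoted in Reference [19], and it improves at lower masses. The whole family is within its reach.

### 4.2 Indirect detection

The annihilation is $s$-wave. There is no appreciable Sommerfeld effect, because $\eta$ has no gauge charges and Higgs exchange has strength $\lambda^2v^2/(16\pi m_\eta^2)\sim10^{-6}$. The rate today is therefore the thermal one, $2.1\times10^{-26}\,\mathrm{cm^3/s}$. For $c=1$ and $\epsilon\to0$ it is shared as
$$W^+W^-:ZZ:hh:\kappa^+\kappa^-=98:49:49:128 .\tag{4.11}$$

For an Einasto profile, the H.E.S.S. Inner Galaxy limit on the $W^+W^-$ channel reaches $3.7\times10^{-26}\,\mathrm{cm^3/s}$ at 1.5 TeV [20]. The model is allowed even if every annihilation is counted as $W^+W^-$. We have not computed the photon spectrum of the $\kappa^+\kappa^-$ cascade, which we expect to be softer.

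## 5 Complex case

So far, stability has relied on the strong sector respecting $O(8)$ rather than just $SO(8)$. This assumption can be removed with the mechanism of Reference [21], in which the DM is charged under a $U(1)$ inside the connected unbroken group. We take $SO(9)/SO(8)$, replace $\eta$ by $(\eta_1,\eta_2)$, and embed $q_L$ in the $\mathbf{44}$ as in Equation 2.8.

**Scalar potential.** Rotations of $(\eta_1,\eta_2)$ belong to $SO(8)$, commute with the gauge group and leave $\mathcal Y$ invariant. They form an exact symmetry under which all Standard Model fields are neutral. Equations 2.9–2.15 hold with $\eta^2\to\eta_1^2+\eta_2^2$. The global minimum therefore preserves this symmetry, and $\eta_1+i\eta_2$ is stable.

**Relic density.** Each real component annihilates with the cross section of Equation 4.2. Conversions between the two do not change the total number of particles. The abundance doubles, which amounts to $F\to F/2$ in Equations 4.5 and 4.8. All the DM is obtained for $m_\eta\simeq1.5$–$2.75$ TeV and $f\simeq4.0$–$5.4$ TeV.

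**Direct and indirect searches.** Equation 2.4 contains no coupling of the DM current to the $Z$, so Equation 4.7 still applies. The cross section is $2\times10^{-47}\,\mathrm{cm^2}$, a factor 2–4 below the LZ limit. The photon flux equals that of a real thermal relic of the same mass, and it is again below the H.E.S.S. bound.

## 6 Conclusions

An exact dark parity turns the exceptional coset $SO(7)/G_2$ into $SO(8)/SO(7)$. In the singlet case of that theory, the leading-order potential can be minimized globally and the scalar masses obey the sum rule of Equation 2.14. Placing $q_L$ in the second bidoublet of the $\mathbf{35}$ gives the largest DM mass that the sum rule allows, $m_\eta^2\simeq2\lambda f^2$.

This choice leaves the Higgs portal unchanged and raises the thermal mass by a factor of four to five. The nucleon cross section falls by a factor of about 19 with respect to the singlet of Reference [4], and by a factor of 6 with respect to the best case of $SO(7)/SO(6)$. The model thereby accounts for all the DM and satisfies current limits, with no additional pNGB or free parameter.

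The price is EW tuning. We need $\xi\simeq(1$–$2)\times10^{-3}$, compared with $7\times10^{-3}$ for the original singlet. The model can be tested through its nucleon cross section, close to $10^{-47}\,\mathrm{cm^2}$, and through a charged scalar much lighter than the DM that decays into $t\bar b$.

## A Invariants of the $\mathbf{35}$

Let $U$ be the Goldstone matrix, with $n=Ue_w$. The $SO(7)$ singlet in the dressed spurion $U^T\Delta^\alpha U$ is $n^T\Delta^\alpha n=\mathcal Y^\alpha$. The $\mathbf 7$ has squared norm $|\Delta^\alpha n|^2-|\mathcal Y^\alpha|^2$. The norm of the $\mathbf{27}$ follows from these two, because the total norm is constant. Since the gradient in $\mathbb R^8$ is $\nabla\mathcal Y^\alpha=2\Delta^\alpha n$, a basis of invariants is
$$I_1=\sum_\alpha|\mathcal Y^\alpha|^2,\qquad I_2=\sum_\alpha|\nabla\mathcal Y^\alpha|^2 .\tag{A.1}$$

Any doublet $e$ satisfies $e^\dagger\tilde e=0$. This gives $I_1=h^2(w^2+c^2|z|^2)=h^2S$ directly. The second invariant receives three contributions:

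- The derivative along each of the four real components of $\phi$ is $w\tilde e+cz^*e$, with $e$ a unit doublet. Together they give $4S$.
- The derivative along $w$ is $\tilde\phi$, which gives $h^2$.
- The derivatives along $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$ are $c\phi$ and $-ic\phi$, which give $2c^2h^2$.

Their sum is the expression in Equation 2.9.

## B Comparison with earlier models

For $c=0$, the two invariants of Reference [4] are $V_1=2I_1$ and $V_2=I_2-4I_1-2$, so the potentials agree. That work uses exponential coordinates, in which the coefficient of $|H|^2\eta^2$ in the potential is $5\lambda/18$. In those coordinates the kinetic term also contains $-|H|^2(\partial\eta)^2/3f^2$, which survives at zero momentum transfer and adds $m_\eta^2/3f^2=2\lambda/9$. The sum is $\lambda/2$, in agreement with Equation 4.1 and with Reference [6]. Using $5\lambda/18$ alone underestimates $\sigma_{\rm SI}$ by a factor $(9/5)^2$.

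On $SO(6)/SO(5)$, parity allows only $\mathcal Y=w\tilde\phi$, so $x\le8/3$. On $SO(7)/SO(6)$ it allows $\mathcal Y=(w+i\gamma w')\tilde\phi$, where $w'$ is a second neutral coordinate and vacuum stability requires $\gamma\le1$. The computation of Appendix A gives $S=w^2+\gamma^2w'^2$ and $I_2=4S+(1+\gamma^2)h^2$. For $\epsilon,\xi\to0$ this yields $m_\eta^2=2\lambda f^2/(3-\gamma^2)$, the result of Reference [6]. Hence $x\le4$ and $F\le4\cdot3^2+4^2=52$, which is short of the value required by LZ. For $\lambda=0.13$ the shortfall is comparable to the hadronic uncertainty. For central values, $S^7$ is the smallest sphere on which this class of models is viable.

These cases also test Equation 4.5. For $\lambda=0.13$ it gives $m_\eta=1.56$ TeV at $F=52$, compared with the numerical value of about 1.5 TeV in Reference [6]. At $F=100/9$ it gives 0.72 TeV, compared with 0.8–0.9 TeV in References [4,6]. The larger difference is expected there, since we omit $t\bar t$ final states and thermally opened annihilation into degenerate pNGBs. Neither omission matters for $c=1$.
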